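# Explicit Gröbner bases for Kazhdan–Lusztig ideals in all Lie types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Woo and Yong found a Gröbner basis for Kazhdan–Lusztig ideals of type A, in the coordinates of one particular reduced word. We give a closed formula for a minimal Gröbner basis in every symmetrizable Kac–Moody type, for every word, over every field. The basis is indexed by walks on the Dynkin diagram. For the classical groups we also give an elementary basis, made of determinants in types A and C and of determinants and Pfaffians in types B and D. The type C case solves a problem of Escobar, Fink, Rajchgot and Woo.

## 1. Introduction

### 1.1 Setting

Let $\mathbb F$ be any field. Let $G$ be the simply connected Kac–Moody group over $\overline{\mathbb F}$ of a symmetrizable generalized Cartan matrix. For example, $G$ may be any simply connected semisimple group. Let $B,B^-$ be opposite Borel subgroups and $W$ the Weyl group. For a node $i$ of the Dynkin diagram, let $\iota_i:SL_2\to G$ be the root homomorphism, with image $G_i$. Put

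$$x_i(t)=\iota_i\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad M_i(z)=\iota_i\begin{pmatrix}z&-1\\1&0\end{pmatrix},\qquad M_i^-(z)=\iota_i\begin{pmatrix}z&0\\1&1/z\end{pmatrix}\in B^-.$$

Then

$$M_i(z)=M_i^-(z)\,x_i(-1/z).\tag{1}$$

Fix a word $Q=(i_1,\dots,i_\ell)$ in the nodes, not necessarily reduced. Write

$$m_j=M_{i_j}(z_j),\qquad g_Q=m_1\cdots m_\ell,\qquad g_{>j}=m_{j+1}\cdots m_\ell .$$

For $w\in W$ let $X_w=\bigsqcup_{y\ge w}B^-yB$, so that $X_w/B$ is a Schubert variety. Define

$$Y_{Q,w}=\{z\in\overline{\mathbb F}^{\,\ell}: g_Q(z)\in X_w\},$$

and let $I_{Q,w}\subseteq \mathbb F[z_1,\dots,z_\ell]$ be its vanishing ideal. If $Q$ is a reduced word for $v$, then the $z_j$ are the Bott–Samelson coordinates on $BvB/B$, and $I_{Q,w}$ is the **Kazhdan–Lusztig ideal** of $(v,w)$.

We use the lexicographic order with $z_1>\dots>z_\ell$. For $S\subseteq[\ell]=\{1,\dots,\ell\}$, write $z^S=\prod_{j\in S}z_j$.

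The set $S$ is a face of the **subword complex** $\Delta(Q,w)$ of [KM04] if the letters of $Q$ outside $S$ contain a reduced word for $w$. Put $s_i\circ w=\min(w,s_iw)$. Given $S$ and $w$, define

$$w_0=w,\qquad w_j=\begin{cases}w_{j-1}&j\in S,\\ s_{i_j}\circ w_{j-1}&j\notin S.\end{cases}\tag{2}$$

(Here $w_0$ is not the longest element.) By the exchange property, a word $(i,Q')$ contains a reduced word for $w$ exactly when $Q'$ contains one for $s_i\circ w$. Hence *$S$ is a nonface if and only if $w_\ell\neq e$.*

### 1.2 Previous results

- Woo and Yong [WY], extending Knutson and Miller [KM05], proved that the essential minors are a Gröbner basis in type A. Their coordinates come from one particular reduced word. Neye [N] extended this to type A patch ideals.
- Knutson [Kn08, Kn09] showed, in general type and for reduced $Q$, that the initial ideal is the Stanley–Reisner ideal of $\Delta(Q,w)$. He suggested in [Kn08] that a Gröbner basis could be built inductively, but did not give one.
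- Escobar, Fink, Rajchgot and Woo [EFRW] found a Gröbner basis in type C and characteristic zero, for cells indexed by 123-avoiding permutations. They showed that the essential minors fail for other cells. They posed the problem of finding a combinatorially defined Gröbner basis for all type C Kazhdan–Lusztig ideals [EFRW, §8].
- Elek and Huang [EH] found a Gröbner basis in affine type A, for one preferred reduced word.

To my knowledge, no explicit Gröbner basis for general pairs $(v,w)$ was known outside finite and affine type A.

### 1.3 New results

For a dominant weight $\lambda$, let $V=V_{\mathbb Z}(\lambda)$ be the integral Weyl module. Let $v_\lambda$ be its highest weight vector, and $v_\lambda^*$ the functional extracting the coefficient of $v_\lambda$. On $V$ we have $x_i(t)=\sum_n t^nE_i^{(n)}$.

The canonical basis of $V$ splits into $i$-strings $(b_0,\dots,b_r)$, listed from lowest to highest weight. The vectors $E_i^{(n)}b_0$ with $0\le n\le r$, taken over all strings, form a $\mathbb Z$-basis of $V$ (see §2). Define the **shift operator** $\phi_i:V\to V$ on this basis by

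$$\phi_i\big(E_i^{(n)}b_0\big)=E_i^{(n+1)}b_0 .$$

It does not depend on $Q$, $w$ or $\mathbb F$. If $\lambda$ is minuscule, then $\phi_i=E_i$. For $S\subseteq[\ell]$ define

$$\boxed{\;f_{S,\lambda}=\Big\langle v_\lambda^*,\ \overleftarrow{\prod_{j\in S}}\big(z_j-g_{>j}^{-1}\,\phi_{i_j}\,g_{>j}\big)\,v_\lambda\Big\rangle\ \in\mathbb Z[z_1,\dots,z_\ell].\;}$$

The arrow means that larger $j$ stand further to the left.

**Theorem 1.** *Let $G$, $\mathbb F$, $Q$ and $w$ be arbitrary.*

*(a) The leading term of $f_{S,\lambda}$ is $z^S$. If $w_\ell\lambda\ne\lambda$, with $w_\ell$ as in (2), then $f_{S,\lambda}\in I_{Q,w}$.*

*(b) For each minimal nonface $S$ of $\Delta(Q,w)$, choose a fundamental weight $\omega$ moved by $w_\ell$. The resulting polynomials $f_{S,\omega}$ form a minimal Gröbner basis of $I_{Q,w}$.*

*(c) Let $\rho$ be the sum of the fundamental weights, and let $\Omega\subseteq W$. The polynomials $f_{S,\rho}$, with $S$ minimal among the common nonfaces of the $\Delta(Q,w)$ for $w\in\Omega$, form a minimal Gröbner basis of $\bigcap_{w\in\Omega}I_{Q,w}$.*

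Next we describe the minimal nonfaces. They play the role of the antidiagonals of [KM05]. Let $W_{(k)}=\langle s_i:i\ne k\rangle$ be the stabilizer of $\omega_k$.

A **walk** is a sequence of nodes $\mathbf k=(k_1,\dots,k_{\ell+1})$ such that, for each $j\le\ell$, either $k_j=k_{j+1}$, or $k_{j+1}=i_j$ and $k_j$ is adjacent to $i_j$. Put $S(\mathbf k)=\{j\le \ell:k_j=i_j\}$. The walk **blocks** $w$ if

$$w\notin W_{(k_1)}W_{(k_2)}\cdots W_{(k_{\ell+1})}.$$

**Theorem 2.** *Every minimal nonface of $\Delta(Q,w)$ equals $S(\mathbf k)$ for some walk $\mathbf k$ that blocks $w$. The polynomials $f_{S(\mathbf k),\,\omega_{k_{\ell+1}}}$, over all walks that block $w$, form a Gröbner basis of $I_{Q,w}$.*

For the classical groups, no canonical basis needs to be computed.

**Theorem 3.** *Let $\mathbb F$, $Q$ and $w$ be arbitrary. For $SL_N$ and $Sp_{2n}$, the admissible determinants $d_{\mathbf p}$ of §6.2 form a Gröbner basis of $I_{Q,w}$. For $Spin_N$, these determinants together with the admissible Pfaffians of §6.3 form a Gröbner basis. The rule in §6.4 selects a minimal one.*

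**Comparison with [WY].** The anti-automorphism of $G$ that acts on each $SL_2$ by $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\mapsto\left(\begin{smallmatrix}a&-c\\-b&d\end{smallmatrix}\right)$ fixes $M_i(z)$ and sends $X_w$ to $X_{w^{-1}}$. So reversing $Q$ and inverting $w$ gives the same theorems for the order $z_\ell>\dots>z_1$. After translation by the longest element and sign changes, the ideals and term order of [WY] are the case of $SL_N$ with one particular word. Our determinants need not be essential minors. Some such change is unavoidable, even in type A (Example 1).

## 2. Standard facts

We use two facts about $G$; see [Ku], and [Ma] for arbitrary characteristic.

**(G1)** $G_iX_w=X_{s_i\circ w}$. This follows from $G_iB^-yB=B^-yB\cup B^-s_iyB$ and the lifting property of Bruhat order.

**(G2)** For each point $z$ and node $i$, there is a polynomial curve $z(t)$ with $z(0)=z$ and $x_i(t)g_Q(z)B=g_Q(z(t))B$. Indeed, the $z_j$ are coordinates on a $B$-stable open cell of the Bott–Samelson variety of $Q$.

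We also use two results of Kashiwara [Ka, §§3.1, 4] on the canonical basis $\mathcal B$ of $V$, specialized at $q=1$.

**(K1)** Fix $i$. Let $V_{\ge r}$ be the span of the $i$-strings with at least $r+1$ elements. It is stable under $E_i$ and $F_i$. Each string $(b_0,\dots,b_r)$ satisfies $F_ib_0\equiv0$ and $E_i^{(n)}b_0\equiv b_n$ modulo $V_{\ge r+1}$, where $b_n=0$ for $n>r$.

In particular, the vectors $E_i^{(n)}b_0$ with $n\le r$ are unitriangular with respect to $\mathcal B$, so they form a $\mathbb Z$-basis.

**(K2)** The opposite Demazure module $V^w$ is spanned by a subset $\mathcal B^w\subseteq\mathcal B$, and has these properties.

- It contains the extremal vector $v_{w\lambda}$, is stable under all $F_j$, and has only weights $\le w\lambda$.
- If $y\ge w$, then $V^y\subseteq V^w$. If $s_iw>w$, then $V^w$ is stable under $E_i$.
- Each $i$-string meets $\mathcal B^w$ in nothing, in $\{b_0\}$, or in the whole string.

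After extending scalars to $\overline{\mathbb F}$, it follows that

$$X_wv_\lambda\subseteq V^w,\qquad G_iV^w\subseteq V^{s_i\circ w},\qquad v_\lambda^*(V^w)=0\ \text{ if }w\lambda\ne\lambda.\tag{3}$$

## 3. The shift operator

The key point is that $\phi_i$ raises divided powers on every vector of $V^w$, modulo $V^w$. The proof uses induction from a Borel subgroup of $SL_2$, as in the work of Demazure and Joseph on the character formula.

**Lemma 4.** *For all $w\in W$, $y\in V^w$ and $n\ge0$,*

$$E_i^{(n+1)}y-\phi_iE_i^{(n)}y\in V^w.$$

*Proof.* Since $V^w$ is spanned by part of a $\mathbb Z$-basis, we may work over $\mathbb C$. Fix a coset of $\mathbb Z\alpha_i$ in the weight lattice, and let $U$ be the part of $V^w$ with weights in this coset. It is a finite-dimensional module for the lower triangular group $B_0\subset SL_2$. Let $\widehat U\subseteq V$ be the $SL_2$-module it generates.

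For a $B_0$-module $U'$, let $\Gamma(U')$ be the space of regular functions $\eta(g,y)$ on $SL_2\times U'$ that are linear in $y$ and satisfy $\eta(gb,y)=\eta(g,by)$ for $b\in B_0$. The functor $\Gamma$ is left exact, so $\dim\Gamma$ is subadditive along filtrations. We compute it in two cases.

- Let $U'$ be the irreducible $SL_2$-module of dimension $r+1$. Then $\eta(g,g^{-1}y)$ is a regular function on $SL_2/B_0=\mathbb P^1$, hence constant in $g$. So $\dim\Gamma(U')=r+1$.
- Let $U'$ be the lowest weight line of that module. Then $\Gamma(U')$ is the space of forms of degree $r$ in $g_{12},g_{22}$. Again the dimension is $r+1$.

By (K1) and (K2), $U$ has a filtration with one factor of one of these two kinds for each string in our coset that meets $\mathcal B^w$. Let $\nu$ be the total number of elements in these strings. Then $\dim\Gamma(U)\le \nu$.

The map

$$\widehat U^*\to\Gamma(U),\qquad \xi\mapsto\big((g,y)\mapsto\xi(gy)\big),$$

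is injective. Also $\widehat U$ contains the $\nu$ independent vectors $E_i^{(n)}b_0$ attached to these strings, because each such $b_0$ lies in $U$. Hence the map is bijective, and these vectors form a basis of $\widehat U$.

Now let $\xi\in\widehat U^*$ vanish on $U$. The function $\xi(gy)$ vanishes for $g\in B_0=\{g_{12}=0\}$, so it is divisible by $g_{12}$. The ratio $g_{22}/g_{12}$ is right $B_0$-invariant. Therefore $(g_{22}/g_{12})\,\xi(gy)$ lies in $\Gamma(U)$, and equals $\xi'(gy)$ for some $\xi'\in\widehat U^*$. Taking $g=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ and comparing powers of $t$ gives

$$\xi'(E_i^{(n)}y)=\xi(E_i^{(n+1)}y)\qquad(y\in U,\ n\ge0).$$

The cases $y=b_0$ show that $\xi'=\xi\circ\phi_i$ on a basis of $\widehat U$. So $\xi$ kills $E_i^{(n+1)}y-\phi_iE_i^{(n)}y$. As $\xi$ was an arbitrary functional vanishing on $U$, this vector lies in $U$. ∎

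**Corollary 5.** *The operator $(z-\phi_i)M_i(z)^{-1}$ maps $V^w$ into $V^w[z]$, for every $w$.*

*Proof.* By (1), $M_i(z)^{-1}=x_i(1/z)M_i^-(z)^{-1}$. The factor $M_i^-(z)^{-1}$ preserves $V^w[z^{\pm1}]$. For $y\in V^w$, Lemma 4 gives

$$(z-\phi_i)x_i(1/z)\,y=zy+\sum_{n\ge0}z^{-n}\big(E_i^{(n+1)}y-\phi_iE_i^{(n)}y\big)\in V^w[z^{\pm1}].$$

Finally, the operator is polynomial in $z$. ∎

## 4. Proof of Theorem 1

**Lemma 6.** *Let $\psi_j$, for $j\in S$, be any operators on a representation of $G$ that do not depend on $z$. Put $C_j=(z_j-\psi_j)m_j^{-1}$ for $j\in S$, and $C_j=m_j^{-1}$ for $j\notin S$. Then*

$$C_\ell\cdots C_1\,g_Q=\overleftarrow{\prod_{j\in S}}\big(z_j-g_{>j}^{-1}\psi_jg_{>j}\big)=z^S\cdot\mathrm{id}+\text{lexicographically smaller terms}.$$

*Proof.* Put $D_j=C_jm_j$. Since $g_{>j}\,g_{>j-1}^{-1}=m_j^{-1}$, the product $\overleftarrow{\prod}_{j\in[\ell]}\,g_{>j}^{-1}D_jg_{>j}$ telescopes to the left side. Its factors with $j\notin S$ are the identity. This proves the first equality.

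Expand the middle product. In a term other than $z^S$, let $j$ be the least index at which the second summand is chosen. That term is $z^{S\cap[j-1]}$ times a polynomial in $z_{j+1},\dots,z_\ell$. All its monomials are smaller than $z^S$. ∎

The next lemma is one inclusion in Knutson's description of the initial ideal. It follows the idea of his geometric vertex decomposition [Kn08]. We prove it because we need it for all words and fields.

**Lemma 7.** *If $0\ne f\in I_{Q,w}$, then the support of the leading monomial of $f$ is a nonface of $\Delta(Q,w)$.*

*Proof.* We use induction on $\ell$. If $\ell=0$, then $I_{Q,w}\ne0$ forces $w\neq e$, so $\varnothing$ is a nonface.

Let $Q=(i,Q')$ and $z'=(z_2,\dots,z_\ell)$. Let $a$ be the degree of $f$ in $z_1$, and $f'(z')$ the coefficient of $z_1^a$. By (2) and induction, it suffices to show that $f'$ vanishes on $Y_{Q',w}$, and that it vanishes on $Y_{Q',s_i\circ w}$ if $a=0$.

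Let $z'\in Y_{Q',w}$, and take $z'(t)$ as in (G2). For $t\ne0$, (1) gives

$$M_i(1/t)\,g_{Q'}(z'(t))B=M_i^-(1/t)\,g_{Q'}(z')B\subseteq X_w.$$

So the polynomial $t^af(1/t,z'(t))$ is zero. Its value at $t=0$ is $f'(z')$.

Now let $a=0$ and $z'\in Y_{Q',s_i\circ w}$. By (G1), $\gamma\,g_{Q'}(z')\in X_w$ for some $\gamma\in G_i$. Multiplying $\gamma$ on the left by an element of $B^-$, we may assume that $\gamma=1$ or $\gamma=M_i(z_1)$ for some $z_1$. In the first case $f'(z')=0$ by the previous paragraph. In the second, $f'(z')=f(z_1,z')=0$. ∎

*Proof of Theorem 1.* Apply Lemma 6 with $\psi_j=\phi_{i_j}$. It gives the leading term, and also the formula

$$f_{S,\lambda}=\langle v_\lambda^*,\,C_\ell\cdots C_1\,g_Qv_\lambda\rangle.$$

Let $z\in Y_{Q,w}$. Then $g_Q(z)v_\lambda\in V^{w}$ by (3). Each $C_j$ maps $V^{w_{j-1}}$ into $V^{w_j}$: use Corollary 5 if $j\in S$, and (3) if $j\notin S$. So $C_\ell\cdots C_1g_Qv_\lambda\in V^{w_\ell}$. If $w_\ell\lambda\ne\lambda$, then $v_\lambda^*$ kills this space. This proves (a).

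If $S$ is a nonface, then $w_\ell\ne e$, so $w_\ell$ moves $\rho$ and some fundamental weight. Hence the polynomials in (b) and (c) lie in the stated ideals. By Lemma 7, their leading terms generate the initial ideals. No one of these leading terms divides another, so the bases are minimal. ∎

## 5. Proof of Theorem 2

For a walk $\mathbf k$, write $\mathcal D_j=W_{(k_j)}\cdots W_{(k_{\ell+1})}$.

Suppose $\mathbf k$ blocks $w$, and take $S=S(\mathbf k)$ in (2). Then $w_{j-1}\in W_{(k_j)}w_j$ for every $j$. Hence $w_\ell\notin W_{(k_{\ell+1})}$. So $S(\mathbf k)$ is a nonface, and $f_{S(\mathbf k),\omega_{k_{\ell+1}}}\in I_{Q,w}$ by Theorem 1(a).

It remains to show that every nonface $S$ contains $S(\mathbf k)$ for some blocking walk. We use Deodhar's criterion in the form [BB, Cor. 2.6.2]: *if the minimal element of $W_{(l)}y$ is $\le u$ for every left descent $l$ of $y$, then $y\le u$.*

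Let $\mathcal D$ be a product of standard parabolic subgroups. By the subword property, $\mathcal D$ is a lower set in Bruhat order. Any finitely many of its elements have an upper bound in $\mathcal D$. To see this, choose for each factor a word containing the corresponding factors of all these elements, and take the Demazure product of the concatenation. The criterion therefore gives:

$(*)$ If $y\notin\mathcal D$, then $y\notin W_{(l)}\mathcal D$ for some left descent $l$ of $y$.

Let $S$ be a nonface, with $w_j$ as in (2). We construct $\mathbf k$ backwards, keeping $w_j\notin\mathcal D_{j+1}$. As $w_\ell\ne e$, we can choose $k_{\ell+1}$ with $w_\ell\notin W_{(k_{\ell+1})}$. Suppose $k=k_{j+1}$ has been chosen.

If $j\in S$ or $i_j\ne k$, put $k_j=k$. Then $\mathcal D_j=\mathcal D_{j+1}$ does not contain $w_{j-1}$, since $w_{j-1}\ge w_j$.

Otherwise $s_kw_j>w_j$. Let $J$ be the set of nodes that are neither equal nor adjacent to $k$, and let $y$ be the minimal element of $W_Jw_j$. Since $W_J$ fixes $\alpha_k$, we have $s_ky>y$. So every left descent of $y$ is adjacent to $k$. Since $W_J\mathcal D_{j+1}=\mathcal D_{j+1}$, we have $y\notin\mathcal D_{j+1}$. By $(*)$ there is a neighbour $k_j$ of $k$ with $y\notin\mathcal D_j$. As $w_{j-1}\ge y$, also $w_{j-1}\notin\mathcal D_j$.

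The resulting walk blocks $w$, and $k_j\ne i_j$ whenever $j\notin S$. Thus $S(\mathbf k)\subseteq S$, with equality if $S$ is minimal. Lemma 7 completes the proof. ∎

## 6. The classical groups

### 6.1 Conventions

Let $H$ have basis $e_1,\dots,e_N$. Put $\bar a=N+1-a$, and let $\epsilon_{ab}$ be the matrix units.

- For $SL_N$, take $x_i(t)=1+t\epsilon_{i,i+1}$.
- For $Sp_N$ with $N=2n$, use the form $\langle e_a,e_{\bar a}\rangle=(-1)^a$. Take $x_i(t)=1+t(\epsilon_{i,i+1}+\epsilon_{N-i,N-i+1})$ for $i<n$, and $x_n(t)=1+t\epsilon_{n,n+1}$.
- For $Spin_N$ with $N=2n+1$ or $2n$, let $q(y)=\sum_{a\le n}y_ay_{\bar a}$, plus $y_{n+1}^2$ if $N$ is odd. The group lies in the Clifford algebra $\mathrm{Cl}$, defined by $y^2=q(y)$. It acts on $H$ by $g(y)=gyg^{-1}$. Take $x_i(t)=1+tu_iu_i'$, where $(u_i,u_i')=(e_i,e_{\overline{i+1}})$ for $i<n$. The pair $(u_n,u_n')$ is $(e_n,e_{n+1})$ in type B and $(e_{n-1},e_n)$ in type D.

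In each case $B$ and $B^-$ act by upper and lower triangular matrices, and $W$ permutes $[N]$. Put

$$H_k=\langle e_1,\dots,e_k\rangle,\qquad H^p=\langle e_{p+1},\dots,e_N\rangle,\qquad r_k(w,p)=|w[k]\cap[p]|.$$

Let $Z$ be a $B^-$-stable coordinate subspace. Since $X_w=\overline{B^-wB}$, semicontinuity gives

$$\dim\big(g(H_k)\cap Z\big)\ge\dim\big(w(H_k)\cap Z\big)\qquad(g\in X_w).\tag{4}$$

In particular, the image of $g(H_k)$ in $H/H^p$ has dimension at most $r_k(w,p)$. Also $r_k(w,p)$ weakly decreases as $w$ increases.

Call an integer $p\geq 0$ **ordinary** if $p\le N$ in types A and C, if $p\le n-1$ in type B, and if $p\le n-2$ in type D. A node $i$ **crosses** an ordinary $p$ if $p=i$, or if the type is C and $p=N-i$.

If $i$ does not cross $p$, then $M_i(z)$ preserves $H^p$. If $i$ crosses $p$, then the matrix of $M_i(z)$ is block diagonal, with a block $\left(\begin{smallmatrix}z&-1\\1&0\end{smallmatrix}\right)$ in rows and columns $p,p+1$.

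### 6.2 Determinants

Let $0\le c\le\ell$. A **path from $c$** is a sequence $\mathbf p=(p_{c+1},\dots,p_{\ell+1})$ of ordinary integers with steps $0$ or $\pm1$. Put

$$k=p_{\ell+1},\qquad T=\{j: c<j\le\ell,\ i_j\text{ crosses }p_j\},\qquad a(\mathbf p)=k-1-\#\{j:p_{j+1}>p_j\}.$$

For $j>c$, let $h_j$ be the $N\times N$ matrix of $m_j$, modified as follows when $j\in T$: replace the single block in rows and columns $p_j,p_j+1$ by $\left(\begin{smallmatrix}z_j&0\\1&1/z_j\end{smallmatrix}\right)$. Then $h_j$ always preserves $H^{p_j}$, though it need not come from $G$. Put $h=h_{c+1}\cdots h_\ell$.

For a path from $0$, define

$$\boxed{\,d_{\mathbf p}=z^T\cdot\det\big(\text{upper left }k\times k\text{ submatrix of }h^{-1}g_Q\big).\,}$$

Call $d_{\mathbf p}$ **admissible** if $r_k(w,p_1)\le a(\mathbf p)$.

For a path from any $c$, let $\xi_1,\dots,\xi_k$ be the first $k$ rows of $h^{-1}$. Put $\xi=z^T\xi_1\wedge\dots\wedge\xi_k$, a functional on $\bigwedge^kH$.

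**Lemma 8.**

*(a) The coefficients of $\xi$ lie in $\mathbb Z[z_{c+1},\dots,z_\ell]$. The polynomial $\xi\big(g_{>c}(e_1)\wedge\dots\wedge g_{>c}(e_k)\big)$ has leading term $z^T$.*

*(b) If the image of $\langle y_1,\dots,y_k\rangle$ in $H/H^{p_{c+1}}$ has dimension at most $a(\mathbf p)$, then $\xi(y_1\wedge\dots\wedge y_k)=0$.*

*Proof.* (a) For $j\in T$ we have $h_j^{-1}=(1-z_j^{-1}\epsilon_{p_j,p_j+1})m_j^{-1}$. Let $\psi_j$ be the derivation of $\bigwedge^kH$ induced by the rank one matrix $\epsilon_{p_j,p_j+1}$. Then $z_j\bigwedge^k(h_j^{-1})=(z_j-\psi_j)m_j^{-1}$. This is polynomial, and Lemma 6 applies to the word $(i_{c+1},\dots,i_\ell)$.

(b) Fix the $y$'s, and let $F$ be their span. By (a) we may assume that all $z_j\ne0$. Apply $h_{c+1}^{-1},\dots,h_\ell^{-1}$ to $F$ in turn. Applying $h_j^{-1}$ does not change the dimension of the image in $H/H^{p_j}$. Passing from $p_j$ to $p_{j+1}$ raises this dimension by at most one, and only if $p_{j+1}>p_j$. So the image of $h^{-1}F$ in $H/H^k$ has dimension at most $k-1$. ∎

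By Lemma 8 and (4), *$d_{\mathbf p}$ is an integer polynomial with leading term $z^T$, and it lies in $I_{Q,w}$ if it is admissible.*

### 6.3 Pfaffians

Let $G=Spin_N$. The **spin nodes** are $n$ and, in type D, also $n-1$. To them we attach the $B^-$-stable maximal isotropic subspaces

$$L_n=\langle e_{\bar1},\dots,e_{\bar n}\rangle,\qquad L_{n-1}=\langle e_{\bar1},\dots,e_{\overline{n-1}},e_n\rangle .$$

Fix a spin node $\sigma$, and put $L=L_\sigma$. Reorder the basis of $H$: first the vectors in $L$, then $e_{n+1}$ in type B, then the rest. Let $\beta$ be the unique bilinear form with $\beta(y,y)=q(y)$ and $\beta(e_a,e_b)=0$ whenever $e_a$ precedes $e_b$. Note that $\beta(L,H)=0$.

Take $R\subseteq[c]$ and a path $\mathbf p$ from $c$. For $j\in R$, let $\tilde u_j,\tilde u_j'$ be the images of $u_{i_j},u'_{i_j}$ under $(m_{j+1}\cdots m_c)^{-1}$. Let $y_1,\dots,y_{2|R|+k}$ list the pairs $\tilde u_j,\tilde u_j'$ in decreasing order of $j$, followed by $g_{>c}(e_1),\dots,g_{>c}(e_k)$.

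Let $A$ be the alternating matrix with entries $\beta(y_s,y_t)$ for $s<t$, except that $z_j$ is subtracted from the entry of each pair $(\tilde u_j,\tilde u'_j)$. Let $\Xi$ be the $(2|R|+k)\times k$ matrix with entries $\xi_t(y_s)$. Define

$$\boxed{\,P_{R,\mathbf p,\sigma}=z^T\,\operatorname{Pf}\begin{pmatrix}A&\Xi\\-\Xi^{\mathsf t}&0\end{pmatrix}.\,}$$

Compute $w_c$ from $R$ by (2). Call $P_{R,\mathbf p,\sigma}$ **admissible** if one of the following holds:

1. $k-\dim(w_c(H_k)\cap L)\le a(\mathbf p)$;
2. $c=\ell$, $\mathbf p=(0)$ and $w_\ell\,\omega_\sigma\ne\omega_\sigma$.

**Lemma 9.** *$P=P_{R,\mathbf p,\sigma}$ is an integer polynomial with leading term $\pm z^{R\cup T}$. If it is admissible, it lies in $I_{Q,w}$.*

*Proof.* Following Chevalley, let $\mathrm{Cl}$ act on $\bigwedge H$, with $y$ acting as the wedge product with $y$ plus contraction with $\beta(y,\cdot)$. Let $\pi_k(\Theta)$ be the degree $k$ part of $\Theta\cdot1$. Expanding the action gives Wick's formula

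$$\pi_k(y_1y_2\cdots)=\sum_{|J|=k}\operatorname{sgn}(J^c,J)\,\operatorname{Pf}\big(\beta(y_s,y_t)\big)_{s<t\in J^c}\ \bigwedge_{s\in J}y_s.$$

Here the sign is that of the shuffle listing $J^c$ and then $J$. Apply $\xi_1\wedge\dots\wedge\xi_k$. Up to a sign depending only on $k$, the result is the Laplace expansion of the bordered Pfaffian before the $z_j$ are subtracted.

Subtracting $z_j$ from the entry of an adjacent pair subtracts $z_j$ times the Pfaffian with that pair deleted. This amounts to replacing $\tilde u_j\tilde u_j'$ by $\tilde u_j\tilde u_j'-z_j$. Hence $P=\pm\,\xi(\pi_k\Theta)$, where

$$\Theta=\overleftarrow{\prod_{j\in R}}\,(z_j-\tilde u_j\tilde u_j')\ \cdot\ g_{>c}(e_1)\cdots g_{>c}(e_k).$$

Expand the product. The term choosing every $z_j$ contributes $z^R\,\xi(g_{>c}(e_1)\wedge\dots\wedge g_{>c}(e_k))$. By Lemma 8(a) its leading term is $z^{R\cup T}$. Any other term contributes $z^{R\cap[j-1]}$ times a polynomial in $z_{j+1},\dots,z_\ell$, for some $j\in R$. This proves the first claim.

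*Case 1.* Let $h'$ be the product $m_1\cdots m_c$ with $m_j$ replaced by $M^-_{i_j}(z_j)$ for each $j\in R$. By (1), $zM_i^-(z)^{-1}=(z-u_iu_i')M_i(z)^{-1}$ in $\mathrm{Cl}$. So for $g\in G$ the element

$$\Theta(z,g)=z^R\,h'^{-1}\,g\;e_1\cdots e_k\;g_{>c}^{-1}$$

is polynomial in $z$. By Lemma 6, $\Theta=\Theta(z,g_Q(z))$.

Fix $g\in X_w$. It suffices to show that $\xi(\pi_k\Theta(z,g))=0$ for all $z$, and for this we may assume all $z_j\ne0$. By (G1), $g'=h'^{-1}g$ lies in $X_{w_c}$. Put $d=\dim(w_c(H_k)\cap L)$. By (4), the isotropic space $g'(H_k)$ has a basis beginning with $d$ vectors of $L$. Up to a scalar, the Clifford product of a basis of an isotropic space does not depend on the basis. Hence

$$\Theta(z,g)=z^R\,g'(e_1)\cdots g'(e_k)\;g'g_{>c}^{-1}\in L^d\cdot\mathrm{Cl}.$$

Since $\beta(L,H)=0$, vectors of $L$ act on $\bigwedge H$ by wedge product alone. So $\pi_k\Theta(z,g)\in\bigwedge^dL\wedge\bigwedge^{k-d}H$. We have $L\subseteq H^{p_{c+1}}$ and $k-d\le a(\mathbf p)$. By Lemma 8(b), $\xi$ kills this space.

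*Case 2.* The minuscule module $V(\omega_\sigma)$ is the spin module $\bigwedge L$ in type B, and its even part in type D. Its highest weight vector is $1$, and $\phi_i=E_i=u_iu_i'$. Write the even element $\Theta$ in ordered monomials for our reordered basis. Both $\pi_0(\Theta)$ and $\langle v_{\omega_\sigma}^*,\Theta v_{\omega_\sigma}\rangle$ equal its constant coefficient. So $P=\pm f_{R,\omega_\sigma}$, which lies in $I_{Q,w}$ by Theorem 1(a). ∎

### 6.4 Proof of Theorem 3

Let $S$ be a nonface, with $w_j$ as in (2). By Lemma 7, it suffices to find an admissible determinant or Pfaffian whose leading monomial divides $z^S$.

Choose a node $k$ with $w_\ell\omega_k\ne\omega_k$. If $G=Spin_N$ and $k$ is a spin node, take $P_{S,(0),k}$.

Otherwise $k$ is ordinary and $w_\ell[k]\ne[k]$. Put $p_{\ell+1}=k$. We build a path backwards, maintaining

$$r_k(w_j,p_{j+1})\le a(p_{j+1},\dots,p_{\ell+1}).\tag{5}$$

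This holds for $j=\ell$. Suppose it holds for some $j\ge1$. Write $p=p_{j+1}$, and let $a$ be the right side of (5). Since $w_{j-1}\ge w_j$, any upper bound on $r_k(w_j,\cdot)$ also bounds $r_k(w_{j-1},\cdot)$. Use the first of the following rules that applies.

1. **If $j\in S$, or $i_j$ does not cross $p$,** put $p_j=p$.
2. **If $p\in w_j[k]$,** put $p_j=p-1$. Then $r_k(w_j,p-1)\le a-1$, as (5) requires.
3. **Otherwise** $j\notin S$, so $s_{i_j}w_j>w_j$. Since $i_j$ crosses $p$, this means $w_j^{-1}(p)<w_j^{-1}(p+1)$. As $p\notin w_j[k]$, also $p+1\notin w_j[k]$. Hence $r_k(w_j,p+1)\le a$. If $p+1$ is ordinary, put $p_j=p+1$. If not, stop and put $c=j$.

No node crosses two consecutive integers. So the constructed path has $T\subseteq S$.

Suppose we never stop, which is always the case in types A and C. Then (5) for $j=0$ says that $d_{\mathbf p}$ is admissible, and its leading term $z^T$ divides $z^S$.

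Suppose we stop at $c$.

- In type B, $p+1=n$. The set $w_c[k]$ has at most $a$ elements in $[n]$ and does not contain $n+1$. Take $\sigma=n$.
- In type D, $p+1=n-1$. The set $w_c[k]$ has at most $a$ elements in $[n-1]$ and contains at most one of $n,\bar n$. Take $\sigma=n-1$ if it contains $n$, and $\sigma=n$ otherwise.

In both cases $\dim(w_c(H_k)\cap L_\sigma)\ge k-a$. So $P_{S\cap[c],\mathbf p,\sigma}$ is admissible, and its leading monomial divides $z^S$.

If $S$ is a minimal nonface, Lemma 7 forces the leading monomial to equal $z^S$. Applying the rule once to each minimal nonface therefore gives a minimal Gröbner basis. ∎

## 7. Two examples

**Example 1.** Let $G=SL_4$, let $Q$ be the reduced word $(2,3,1,2,1)$, and let $w=s_2s_1$. The essential minors are the top two entries of the first column of $g_Q$:

$$z_3z_5-z_4,\qquad z_1z_5-z_2.$$

The minimal nonfaces are $\{3,5\}$, $\{1,5\}$ and $\{1,4\}$, so these minors are not a Gröbner basis. For $S=\{1,4\}$ and $k=1$, the rule gives $\mathbf p=(2,2,2,2,2,1)$. This yields the missing element $d_{\mathbf p}=z_1z_4-z_2z_3$.

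**Example 2.** Let $G=Sp_4$, $Q=(1,2,1,2)$ and $w=s_1s_2$. This is the big cell, which lies outside the scope of [EFRW]. The minimal nonfaces are $\{1,3\}$, $\{1,4\}$ and $\{2,4\}$. The paths $(1,1,1,1,1)$, $(1,1,2,2,2)$ and $(2,2,2,2,2)$ give the Gröbner basis

$$z_1z_3-z_2,\qquad z_1z_4-z_3,\qquad z_2z_4-z_3^2 .$$
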